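\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Equatorial Dehn twists without asphericity]{Equatorial Dehn twists of Lagrangian nodal spheres without asphericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Varolgunes showed that no Hamiltonian diffeomorphism of a symplectic four-manifold $M$ restricts to the equatorial Dehn twist of a Lagrangian nodal sphere $L$, provided that $\omega$ vanishes on $\pi_2(M,L)$. We prove this for every nodal sphere in a closed minimal $M$, and for every nodal sphere with negative double point in any geometrically bounded $M$. For a positive double point minimality cannot be dropped: there are counterexamples in the one point blow-up of a quintic surface, and in the three point blow-up of any closed symplectic four-manifold.
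\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M,\omega)$ is a connected symplectic four-manifold which is closed or, more generally, geometrically bounded. A \textbf{Lagrangian nodal sphere} $L\subset M$ is the image of a Lagrangian immersion of $S^2$ whose only singularity is a transverse double point $o$. We write $o_\pm\in S^2$ for the preimages of $o$. We call $L$ \textbf{positive} or \textbf{negative} according to the sign of the double point, so that $[L]^2=0$ or $[L]^2=-4$ respectively.

An \textbf{equatorial Dehn twist} $\tau:L\to L$ is a Dehn twist, supported away from $o$, along a curve that separates $o_+$ from $o_-$. We say that $\tau^k$ \textbf{extends} if it is the restriction of a Hamiltonian diffeomorphism of $M$. The choice of $\tau$ is immaterial, since isotopies of $L$ supported away from $o$ are induced by Hamiltonian isotopies.

Varolgunes \cite[Theorem 1]{V} proved that $\tau$ does not extend if $\omega|_{\pi_2(M,L)}=0$. This hypothesis never holds in $\C^2$ or in a closed simply connected manifold. Our first result replaces it by a condition that does not involve $L$. Recall that $M$ is \textbf{minimal} if it contains no embedded symplectic sphere of square $-1$.

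\begin{theorem}\label{thm1}
Let $M$ be closed and minimal, and let $L\subset M$ be any Lagrangian nodal sphere. Then $\tau$ does not extend. If $L$ is positive, no non-zero power of $\tau$ extends.
\end{theorem}

The next theorem makes no assumption beyond geometric boundedness, and it contains the theorem of \cite{V}.

\begin{theorem}\label{thm2}
Let $L\subset M$ be any Lagrangian nodal sphere.
\begin{enumerate}
\item If $L$ is negative, then $\tau^k$ extends if and only if $k$ is even.
\item If $L$ is positive and $\tau^k$ extends for some $k\neq0$, then there is a class $A\in\pi_2(M)$ with $c_1(A)=1$ and $\omega(A)>0$.
\end{enumerate}
\end{theorem}

One might now expect that $\tau$ never extends. This is false.

\begin{theorem}\label{thm3}
Let $(N,\omega_0)$ be a closed symplectic four-manifold with a class $S\in\pi_2(N)$ such that $\omega_0(S)=0$ and $c_1(S)=k\ne0$. There is a closed two-form $\sigma$ such that, for all small $a>0$, a one point blow-up of $(N,\omega_0+a\sigma)$ of weight $a$ contains a positive Lagrangian nodal sphere for which $\tau^k$ extends.
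\end{theorem}

\begin{corollary}\label{cor}
For suitable symplectic forms, each of the following contains a Lagrangian nodal sphere whose equatorial Dehn twist extends: the two point blow-up of $\C P^2$; the one point blow-up of a smooth quintic in $\C P^3$; the three point blow-up of any closed symplectic four-manifold.
\end{corollary}

We do not determine exactly which non-minimal manifolds carry such examples. The one point blow-up of a K3 surface is a case that we leave open.

\subsection{Motivation and earlier work}

The first proof in \cite{V} resolves the double point and applies the theorem of Hu--Lalonde--Leclercq \cite{HLL} on weakly exact embedded Lagrangians. Outside the weakly exact case, Hamiltonian monodromy has mostly been studied for monotone tori \cite{Y,On,ASW} and toric fibres \cite{Br}; see \cite{BCL} for a recent account. No statement about embedded tori alone can give Theorem \ref{thm1}, because tori in minimal manifolds do admit Hamiltonian Dehn twists (Remark \ref{rmktorus}). We have to use the Lagrangian disc which the surgered torus inherits from $L$.

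Several ingredients are borrowed. The idea of dragging a thin torus around a sphere, used for Theorem \ref{thm3}, is due to Chekanov--Schlenk \cite{CS}. The use of local systems in Lemma \ref{lemlead}(2) follows the monotone arguments of Ono \cite{On} and Augustynowicz--Smith--Wornbard \cite{ASW}, and spheres of Chern number one already appear in \cite{ASW}. Invariance of lowest order disc counts is studied in general in \cite{STV}. We read it off from the Floer differential, as is done for wall-crossing in \cite{Se2,PT}. The moduli space in Subsection \ref{ssfour} is the one behind the quantum module structure \cite{BC}, and the index count in Subsection \ref{ssloc} is a variant of those in \cite{CM,DGI}. The ``if'' part of Theorem \ref{thm2}(1) is essentially in \cite[Section 2.1.2]{V}.

\subsection{Technical details}

We use no virtual techniques. Each Lagrangian carries its own generic compatible almost complex structure, and in dimension four this excludes discs of non-positive index. If $M$ is open, Hamiltonians are cut off to have compact support, and almost complex structures are uniformly close to a geometrically bounded one at infinity. We take for granted the standard transversality, compactness, gluing and orientation theory \cite{Se1,FOOO}, including its versions for discs with corners \cite{IS,AJ} and for neck stretching \cite{BEHWZ,Ab,We}. We also use the following two results.

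\smallskip
\textbf{(A)} (\cite{La} in the embedded case, \cite[Theorem 1]{Pe} in general.) Let $u$ be a non-constant finite energy $J$-holomorphic disc, possibly with corners, with boundary on an immersed Lagrangian that has only transverse double points. Then the image of $u$ is the union of the images of finitely many simple discs $v_i$, possibly with corners, and $[u]=\sum m_i[v_i]$ in relative homology, for some positive integers $m_i$.

\smallskip
\textbf{(B)} (\cite{Liu}, \cite[Section 1]{MS}, based on work of Taubes.) Let $M$ be closed and minimal. Suppose that $c_1\cdot[\omega]>0$, or that $M$ contains a connected embedded symplectic surface on which $c_1\geq1$. Then $M$ is $\C P^2$ or an $S^2$-bundle over a surface.

\smallskip
If the sum in (A) is a single term of multiplicity one, then comparing areas shows that $u$ itself is simple.

We write $\Lambda$ for the Novikov field of series $\sum c_iQ^{\lambda_i}$ with $c_i\in\C$ and $\lambda_i\to+\infty$. It is algebraically closed. Its valuation ring is $\Lambda_0$, and \textbf{reduction} means reduction modulo the maximal ideal of $\Lambda_0$.

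\subsection{Outline of the paper}
Section \ref{s2} is elementary and contains the counterexamples. In Section \ref{s3} we study the discs on the surgered torus and prove Theorem \ref{thm2}(2). Section \ref{s4} proves Theorem \ref{thm1} for positive $L$. Section \ref{s5} proves Theorem \ref{thm2}(1), which covers the rest of Theorem \ref{thm1}.

\section{The proof of Theorem \ref{thm3} and its corollary}\label{s2}

\begin{proof}[Proof of Theorem \ref{thm3}]
Choose an embedded circle $\gamma:\R/\Z\to N$. It has a neighborhood
\[
V_r=\{(q,p,\zeta)\in\R/\Z\times\R\times\C:\ |p|,|\zeta|<r\},\qquad \omega_0=dq\wedge dp+\omega_\C,
\]
and we will shrink $r$ several times. Put $H=\pi|\zeta|^2$ and $I=[-\frac14,\frac14]$. Given $m\in\Z$, choose $f:\R\to\R$ with $f|_I=0$ and $f(q+1)=f(q)+m$. The map
\[
G_a(q,p,\zeta)=\bigl(q,\ p+f'(q)(H-a),\ e^{2\pi if(q)}\zeta\bigr)
\]
is symplectic. It preserves the Lagrangian torus $T_a=\{p=0,\ H=a\}$ and restricts to an $m$-fold Dehn twist on it. We will take $\sigma$ to vanish near $\gamma$, and we write $\omega_a=\omega_0+a\sigma$.

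\textbf{Step 1:} For suitable $m\in\{k,-k\}$, $\sigma$, $r$ and $a_0>0$, there is a smooth family of symplectic embeddings $e_{t,a}:V_r\to(N,\omega_a)$, $(t,a)\in[0,1]\times[0,a_0]$, such that:
\begin{itemize}
\item $e_{t,a}$ is the inclusion for $t$ near $0$, and is $G_a$ for $t$ near $1$;
\item $e_{t,a}$ is the inclusion on $\{|q|<\frac18\}$;
\item the total $\omega_a$-area swept out by the core circle is zero.
\end{itemize}

Take a loop of circles $\gamma_t$ which sweeps out the class $S$ and equals $\gamma$ on $I$ and for $t$ near $0$ and $1$. By general position, we can assume that all $\gamma_t$ are embedded. Consider symplectic frames of $TN$ along $\gamma_t$ whose first vector is $\partial_q\gamma_t$. The stabilizer of a vector in $Sp(4,\R)$ retracts to a circle, which generates $\pi_1Sp(4,\R)$. If we transport the standard frame along the loop, keeping it fixed over $I$, it therefore returns twisted $m=\pm c_1(S)$ times. With this $m$, we can arrange that it returns to the frame $dG_0$.

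For $a>0$, modify the family at its end by moving $\gamma$ linearly to $G_a\circ\gamma=(q,-af'(q),0)$. The total area swept out is $a\sigma(S)\pm am$. Since $c_1(S)\neq0$, the class $S$ is non-zero in real homology, so we can choose $\sigma$ to make this area vanish for all $a$. Since $H^2(V_r)=0$, we can also take $\sigma=0$ near $\gamma$.

The frames extend to small $a$ as $\omega_a$-symplectic frames ending at $dG_a$. The isotropic neighborhood theorem, in its parametric and relative form, now gives $e_{t,a}$. The parameter space is compact, so $r$ does not depend on $a$.

\textbf{Step 2:} We can assume that the area $E(t,a)$ swept out up to time $t$ vanishes for every $t$.

The function $E$ vanishes for $t$ near $0$ and $1$. Choose a smooth family of loops $\zeta_{t,a}:\R/\Z\to\{|\zeta|<r/2\}$ which enclose signed area $-E(t,a)$, and which vanish on $I$ and for $t$ near $0$ and $1$. This is possible because the loops may wind many times. For example, take
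\[
\zeta_{t,a}(q)=n^{-1/2}b_1(q)\bigl(b_2(t)\cos2\pi nq+i\,C_nE(t,a)\sin 2\pi nq\bigr),
\]
where $b_1,b_2$ are bump functions, $b_2=1$ wherever $E\neq0$, $n$ is large, and the normalizing constant $C_n$ stays bounded as $n\to\infty$. After shrinking $r$, precompose $e_{t,a}$ with the symplectic map
\[
(q,p,\zeta)\mapsto\bigl(q,\ p-\omega_\C(\zeta_{t,a}'(q),\zeta),\ \zeta+\zeta_{t,a}(q)\bigr).
\]

\textbf{Step 3:} For small $a$, there is a Hamiltonian isotopy of $(N,\omega_a)$ whose time one map equals $G_a$ near $T_a$, and whose Hamiltonian vanishes near the ball
\[
B_a=\{\pi(|\eta|^2+|\zeta|^2)\le a\},\qquad \eta=q+ip.
\]

By Step 2, the isotopy $e_{t,a}$ is generated by functions on $e_{t,a}(V_r)$. Normalize them to vanish on $\{|q|<\frac18\}$ and cut them off outside $e_{t,a}(V_{r/2})$. For small $a$ we have $T_a\subset V_{r/2}$ and $B_a\subset V_{r/2}\cap\{|q|<\frac18\}$.

\textbf{Step 4:} Blow up $B_a$.

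The isotopy descends to the blow-up. The torus $T_a$ meets $B_a$ only along the Hopf circle $\{\eta=0\}\subset\partial B_a$, which is collapsed to a point. Let $L$ be the image of $T_a$. Near the exceptional sphere, the blow-up is the quotient of
\[
\{(\eta,\zeta,\nu)\in\C^3:\ \pi(|\eta|^2+|\zeta|^2-|\nu|^2)=a\}
\]
by the circle action with weights $(1,1,-1)$. The complement of $B_a$ is the slice $\nu>0$. In the chart $\zeta>0$, with coordinates $(\eta,\nu)$, we get
\[
L=\{|\eta|=|\nu|,\ \eta\nu\in\R\}=\{\nu=\bar\eta\}\cup\{\nu=-\bar\eta\}.
\]
These are two transverse Lagrangian planes, so $L$ is a Lagrangian nodal sphere. It is disjoint from the homologous torus $T_{a'}$ for $a'$ slightly larger than $a$, so it is positive. The time one map restricts to $\tau^{\pm k}$ on $L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We need pairs $(N,S)$ with $k=1$. In the blow-up of $\C P^2$ in which the line $\ell$ has twice the area of the exceptional sphere $E$, take $S=\ell-2E$. In any manifold blown up twice, with small weights $\epsilon$ and $2\epsilon$, take $S=2E_1-E_2$.

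The quintic is simply connected, $b_2>1$, and $[\omega]=-c_1$ is primitive because $c_1^2=5$. Choose classes $S_0$ and $S_1\ne0$ with $c_1(S_0)=1$ and $c_1(S_1)=0$, and put $S=S_0+nS_1$. For large $n$, a perturbation of $\omega$ of size $O(1/n)$ vanishes on $S$.
\end{proof}

\begin{remark}\label{rmktorus}
Step 3 gives an embedded Lagrangian torus in the quintic, which is minimal, together with a Hamiltonian diffeomorphism that restricts to a Dehn twist on it.
\end{remark}

\section{Discs on the surgered torus}\label{s3}

The following normalization holds for both signs. It is the content of Steps 1 and 2 of the first proof in \cite{V}.

\begin{lemma}\label{lemid}
If $\tau^k$ extends, then it has a Hamiltonian extension $\Phi$ which is the identity near $o$.
\end{lemma}
\begin{proof}
Take a Darboux chart at $o$ in which $L=\R^2\cup i\R^2$. Any extension $\Phi$ satisfies $d\Phi_o=\mathrm{id}$. So $\lambda^{-1}\Phi(\lambda\,\cdot)$, $\lambda\in[0,1]$, is an isotopy of symplectic germs from the identity to $\Phi$ that fixes $L$ pointwise. Its Hamiltonian, normalized at $o$, vanishes along $L$ together with its differential. Cutting it off gives a Hamiltonian diffeomorphism $\Psi$ which fixes $L$ pointwise and equals $\Phi$ near $o$. Replace $\Phi$ by $\Psi^{-1}\Phi$.
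\end{proof}

Until the end of Section \ref{s4}, $L$ is positive and $\Phi$ is such an extension of $\tau^k$, with $k\neq0$. By the Weinstein neighborhood theorem, a neighborhood of $L$ is modelled on a neighborhood of
\[
\{|x|=|y|,\ |Z|=1\}\subset\C^2,\qquad Z=1-xy.
\]
Let $X$ generate the circle action $(e^{it}x,e^{-it}y)$, and put $\theta=\arg Z$. The level sets of $\theta$ on $L$ are orbits of $X$, and $\theta=0$ is the double point. Define subsets of $L$ by
\[
\delta=\{\theta=\pi\},\qquad \Delta=\{0\le\theta\le\pi\},\qquad D=\{0\le\theta<3\pi/2\}.
\]
Thus $\Delta$ and $D$ are embedded Lagrangian discs, and $\partial\Delta=\delta$.

Let $\kappa\geq0$ be a small bump function supported near $0$, with $\kappa(0)>0$. The Lagrangian torus
\[
T=\{|x|=|y|,\ |Z|=1+\kappa(\theta)\}
\]
is as close to $L$ as we like, and differs from $L$ only where $\Phi$ is the identity. So $\Phi$ restricts to a $k$-fold Dehn twist of $T$ along $\delta$. We give $T$ an orientation and a spin structure which agree with those of $D$ near $\delta$. Put $\Gamma=H_2(M,T)$. The class $\Delta\in\Gamma$ has zero area and zero Maslov index $\mu$.

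Call $J$ \textbf{regular} if all simple spheres and all simple discs on $T$ are regular, and the spheres with $c_1=1$ are transverse to $T$. This is a generic condition. Simple discs come in families of dimension $\mu-1$, and $\mu$ is even. By (A), all non-constant discs have $\mu\ge2$, and those with $\mu=2$ are simple. Non-constant spheres have $c_1\geq1$.

For $\beta\in\Gamma$ with $\mu(\beta)=2$, let $n_\beta(J)$ be the signed number of discs in class $\beta$ whose boundary passes through a generic point of $T$. Let $a(J)\in(0,\infty]$ be the least area of a class with $n_\beta(J)\neq0$.

\begin{lemma}\label{lemlead}\leavevmode
\begin{enumerate}
\item The number $a=a(J)$, and the numbers $n_\beta(J)$ with $\omega(\beta)=a$, do not depend on the regular $J$.
\item We have $a<\infty$.
\item If $\omega(\beta)=a$ and $n_\beta\neq0$, then $\partial\beta\in\Z\delta$.
\end{enumerate}
\end{lemma}

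\begin{proof}
Fix a character $\psi:\Gamma\to\C^*$. For a local system $\rho:H_1(T)\to\Lambda_0^\times$, put
\begin{equation}\label{eqpot}
F_J(\rho)=\sum_\beta n_\beta(J)\,\psi(\beta)\,\rho(\partial\beta)\,Q^{\omega(\beta)}.
\end{equation}
Take a small generic Hamiltonian which restricts to a perfect Morse function on $T$. It has four chords $e_0,e_1,e_1',e_2$, where the subscript is the Morse index. Given two pairs $(J_0,\rho_0)$ and $(J_1,\rho_1)$ with $J_i$ regular, define the Floer operator $d$ using a generic path from $J_0$ to $J_1$ across the strip.

A strip has a class $\beta\in H_2(M,U)=\Gamma$, where $U$ is a Weinstein neighborhood of $T$. We weight it by $\psi(\beta)Q^{\omega(\beta)}$ and by the holonomies along its two sides. All disc bubbles are $J_0$- or $J_1$-holomorphic, so they have $\mu\geq2$. As in the monotone case \cite{Oh}, it follows that
\begin{equation}\label{eqdd}
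d^2=\pm\bigl(F_{J_0}(\rho_0)-F_{J_1}(\rho_1)\bigr)\,\mathrm{id}.
\end{equation}
For the same reason, when $\psi=1$ and the two potentials agree, the cohomology over $\Lambda$ is unchanged if a Hamiltonian diffeomorphism is applied to the second object, together with its $J_1$, $\rho_1$ and spin structure.

Since the Hamiltonian is small, strips which leave $U$ have $\omega(\beta)>0$. So the reduction $\bar d$ is the exact Floer differential in $T^*T$. Over $\C[H_1(T)]$ this complex is homotopy equivalent to the Morse complex, which is the Koszul complex of the trivial character. After localizing at that character both complexes are minimal, hence isomorphic. Thus the two coefficients of $\bar de_0$ vanish at $\bar\rho_1=\bar\rho_0$, and have independent differentials there. By Hensel's lemma, for every $\rho_0$ there is a $\rho_1$ such that
\begin{equation}\label{eqhensel}
\bar\rho_1=\bar\rho_0,\qquad de_0=0,\qquad \partial(de_0)/\partial\rho_1\text{ is invertible.}
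\end{equation}

(1) Take $\rho_0=1$. By \eqref{eqdd} and \eqref{eqhensel}, $F_{J_0}(1)=F_{J_1}(\rho_1)$ with $\bar\rho_1=1$. Compare the coefficients of $Q^{\min(a(J_0),a(J_1))}$ and let $\psi$ vary.

(2) Suppose that all $n_\beta$ vanish. Take $\psi=1$ and $J_0=J_1=J$. Then $d^2=0$ identically in $\rho_1$. Differentiating the $e_0$-coefficient of $d^2e_0=0$ at the point \eqref{eqhensel} shows that $e_0$ does not occur in $de_1$ or $de_1'$ there. So $e_0$ is a non-zero cohomology class.

By Hamiltonian invariance, the cohomology for $(J,\rho_0)$ and $\Phi_*(J,\rho_1)$ is non-zero as well. The reduction of this last complex computes the cohomology of $T$ with coefficients in $\bar\rho_0^{-1}\otimes\Phi_*\bar\rho_0$, twisted by signs which account for the change of spin structure. If $\bar\rho_0(\delta)^k\neq\pm1$, this local system is non-trivial. Then the reduction is acyclic, and so is the complex, which is a contradiction.

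(3) We have $n_{\Phi_*\beta}(\Phi_*J)=\pm n_\beta(J)$. By (1), $\Phi_*$ permutes the finitely many classes in question. The only elements of $H_1(T)$ with a finite orbit are the multiples of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(2)]
By the lemma, there is a disc of Maslov index $2$ and area $a>0$ whose boundary is homotopic in $T$ to a multiple of $\delta$. Cap it off with the corresponding multiple of $\Delta$.
\end{proof}

\section{The proof of Theorem \ref{thm1} for a positive double point}\label{s4}

We keep the notation of Section \ref{s3}, assume that $M$ is closed and minimal, and look for a contradiction.

By Theorem \ref{thm2}(2), some $A\in\pi_2(M)$ has $c_1(A)=1$ and $\omega(A)>0$. No such class exists in $\C P^2$ or in a minimal $S^2$-bundle, so (B) has two consequences. First, $b_2(M)\geq2$, since otherwise $c_1$ would be a positive multiple of $[\omega]$. Second, \emph{for regular $J$ there are no non-constant $J$-holomorphic spheres}. Indeed, a simple one has $c_1\geq1$, and it can be perturbed and smoothed to an embedded symplectic surface in the same class \cite{Mc}.

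For $\mu(\beta)=2$, the space $\cM(\beta)$ of unparametrized discs is therefore a closed oriented one-manifold. The space $\cM_1(\beta)$ of discs with a boundary marked point is a circle bundle over it, so it is a union of tori, and $\ev:\cM_1(\beta)\to T$ has degree $n_\beta$. If a one-cycle $c$ in $\cM_1(\beta)$ projects to $l[\cM(\beta)]$, then
\begin{equation}\label{eqtori}
\ev_*c\cdot\partial\beta=\pm\, l\,n_\beta .
\end{equation}
Here and below, a sign $\pm$ depends only on conventions. In particular, $n_\beta=0$ if $\partial\beta=0$. Also, the discs sweep out a chain with boundary $\pm n_\beta T$, so $[T]=0$ in $H_2(M;\mathbb{Q})$ by Lemma \ref{lemlead}(2).

Let $z,w$ be the holonomies along a basis of $H_1(T)$, with $z=\rho(\delta)$. By Lemma \ref{lemlead}, the potential \eqref{eqpot} has the form
\[
F=Q^a\bigl(P(z)+R(z,w)\bigr),\qquad P(z)=\sum_{j\neq0}b_jz^j,
\]
where $R$ has positive valuation and the Laurent polynomial $P$ does not depend on $J$. Fix $\psi$ with $P\neq0$. Multiplying $\psi$ by a character of $H_1(T)$ only rescales $z$ in $P$, so we may assume that $\psi(\Delta)=1$. We will prove two statements which contradict each other.

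\begin{proposition}\label{propmono}
$P$ is a monomial.
\end{proposition}

\begin{proposition}\label{propres}
$\sum_{j\ne0}b_j/j=0$.
\end{proposition}

\subsection{Discs of Maslov index four}\label{ssfour}

\begin{proof}[Proof of Proposition \ref{propmono}]
Let $h,h'$ be disjoint closed oriented surfaces in $M\setminus T$. They define homomorphisms $\Gamma\to\Z$ by intersection. Let $F_h$, $F_{h'}$ and $F_{hh'}$ be obtained by inserting the factors $h(\beta)$, $h'(\beta)$ and $h(\beta)h'(\beta)$ in \eqref{eqpot}. Let $P_h(z)$, $P_{h'}(z)$ and $P_{hh'}(z)$ be their coefficients of $Q^a$. For a function $g(z)$, write $\dot g=z\,dg/dz$.

\textbf{Step 1:} There is a vector field $\xi$ in the variables $z,w$, with coefficients in $\Lambda_0[z^{\pm1},w^{\pm1}]$, such that
\begin{equation}\label{eqxi}
\xi(F)=\pm F_hF_{h'},\qquad \dv\xi=\pm F_{hh'},
\end{equation}
up to terms of valuation greater than $2a$. The divergence is taken with respect to $d\log z\wedge d\log w$.

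For $\omega(\beta)\le2a$, let $\cN(\beta)$ be the space of pairs $(r,u)$, where $r\in(0,1)$ and $u$ is a parametrized disc in class $\beta$ with $u(-r)\in h$ and $u(0)\in h'$. Its dimension is $\mu(\beta)-1$. To achieve transversality we use a generic small perturbation of $J$, which depends on $r\in[0,1]$ and on the point of the domain, and which vanishes near the boundary of the domain. By Gromov compactness, if the perturbation is small enough then no spheres bubble off, solutions through $h'$ have $\mu\geq2$, and the spaces of index two solutions are compact and cobordant to the unperturbed ones. Since $h\cap h'=\emptyset$, the parameter $r$ stays away from $0$.

Let $\mu(\beta)=2$. Then $r$ also stays away from $1$, since otherwise a non-constant disc would bubble off. So $\cN(\beta)$ is closed, and $u\mapsto u(1)$ defines a class $\xi_\beta\in H_1(T)$. An ordered pair of distinct interior points of a disc determines a unique parametrization and a unique $r$. So, up to cobordism, $\cN(\beta)$ is a cycle in $\cM_1(\beta)$ which covers $\cM(\beta)$ with degree $h(\beta)h'(\beta)$. By \eqref{eqtori},
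\begin{equation}\label{eqdiv}
\xi_\beta\cdot\partial\beta=\pm h(\beta)h'(\beta)n_\beta.
\end{equation}

Now let $\mu(\beta)=4$, and cut down $\cN(\beta)$ by requiring $u(1)$ to be a fixed generic point of $T$. At an end of this one-manifold, the main component and a single bubble have index two. Either $r\to1$ and the bubble, attached at $-1$, carries the point on $h$. Or $r$ stays in $(0,1)$ and the bubble, attached at $1$, carries the boundary constraint. In any other case, a one-dimensional $\cN(\beta_1)$ would pass through our generic point. Counting the ends gives
\begin{equation}\label{eqends}
\sum_{\beta_1+\beta_2=\beta}h(\beta_1)n_{\beta_1}\,h'(\beta_2)n_{\beta_2}
=\pm\sum_{\beta_1+\beta_2=\beta}(\xi_{\beta_1}\cdot\partial\beta_2)\,n_{\beta_2}.
\end{equation}

For $c\in H_1(T)$, let $\partial_c$ be the invariant vector field which multiplies the monomial $\rho(c')$ by $c\cdot c'$. Put $\xi=\sum\psi(\beta)\rho(\partial\beta)Q^{\omega(\beta)}\partial_{\xi_\beta}$. Then \eqref{eqends} and \eqref{eqdiv} give \eqref{eqxi}.

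\textbf{Step 2:} $P_hP_{h'}$ vanishes at every critical point of $P$ in $\C^*$.

This is not immediate, because $\xi$ may have terms of valuation less than $a$. We remove them by formally integrating over the level sets of $F$. Let $[g]$ denote the constant term of $g$ with respect to $w$, and put $\cD g=\dot g/\dot P$. Define a Novikov series with coefficients in $\C(z)$ by
\[
\langle g\rangle=\sum_{n\geq0}\frac{(-\cD)^n}{n!}\Bigl(\frac{[R^ng]}{\dot P}\Bigr).
\]
Put $\eta=Q^{-a}\xi$. Taking constant terms in $\dv(R^n\eta)=R^n\dv\eta+nR^{n-1}\eta(R)$ gives
\[
\frac{[R^n\dv\eta]}{\dot P}=\cD\Bigl(\frac{[R^n\eta(P)]}{\dot P}\Bigr)-n\frac{[R^{n-1}\eta(R)]}{\dot P}.
\]
Applying $(-\cD)^n/n!$ and summing, we get $\langle\dv\eta\rangle=\cD\langle\eta(P+R)\rangle$.

By \eqref{eqxi}, $\dv\eta$ and $\eta(P+R)$ have non-negative valuation, with reductions $\pm P_{hh'}$ and $\pm P_hP_{h'}$. So the identity reduces to
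\[
z\frac{d}{dz}\Bigl(\frac{P_hP_{h'}}{\dot P}\Bigr)=\pm P_{hh'}.
\]
The right side has no poles in $\C^*$, so neither has $P_hP_{h'}/\dot P$.

\textbf{Step 3:} All critical values of $P$ on $\C^*$ are zero.

Let $z$ be a critical point, and put
\[
\Theta=\sum_{\omega(\beta)=a}n_\beta\,\psi(\beta)\,\rho(\partial\beta)\,\beta\in H_2(M,T;\C).
\]
Then $\partial\Theta=\dot P(z)\delta=0$, so $\Theta$ lifts to some $\tilde\Theta\in H_2(M;\C)$. Take two classes in $H_2(M;\Z)$ with $h\cdot h'=0$. Since $[T]$ is torsion, we can add tubes to embedded representatives to make them disjoint from $T$ and from each other. Step 2 then says that $(h\cdot\tilde\Theta)(h'\cdot\tilde\Theta)=0$.

Suppose that $\tilde\Theta\neq0$. As $b_2\geq2$, there is an integral class $h$, not proportional to $\tilde\Theta$, with $h\cdot\tilde\Theta\neq0$. Some integral $h'\in h^\perp$ then has $h'\cdot\tilde\Theta\neq0$, a contradiction. So $\Theta=0$, and $2P(z)=\mu(\Theta)=0$.

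Finally, $P$ has no constant term, so $P$ and $\dot P$ have the same number of zeros in $\C^*$, counted with multiplicity. By Step 3, each zero of $\dot P$ is a zero of $P$ of higher multiplicity. Hence there are no zeros, and $P$ is a monomial.
\end{proof}

\subsection{Localizing the boundaries}\label{ssloc}

To prove Proposition \ref{propres} we will compare the discs on $T$ with the discs on $D$. For this we need their boundaries to be short in the $\theta$ direction. We first describe a neighborhood $W$ of $L$ along whose boundary we will stretch the neck.

The functions $p_2=(|x|^2-|y|^2)/2$ and $|Z|$ define a Lagrangian torus fibration, of which $L$ is a nodal fibre. The form $\Omega=dx\wedge dy/Z$ has constant phase on the fibres \cite{Au}. So the fibres, as well as $T$ and $D$, have zero Maslov class with respect to $\Omega$. In action coordinates $(p_1,p_2)$ centered at the node, the base is a plane which has been cut along a ray in $\{p_2=0\}$ and reglued by a linear shear \cite{Sy}.

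Choose a small star-shaped closed curve of positive curvature around the node. It can be made from two convex arcs, one in each half plane $\pm p_2\geq0$, with matching germs at their ends. Let $Y$ be its preimage, and let $W$ be the region bounded by $Y$. Then $W$ retracts to $L$, and $\theta$ identifies $\pi_1(W)$ with $\Z$.

Over an annulus around the curve, choose a Lagrangian section homotopic to a section inside $\{\theta=0\}$. This defines angle coordinates $q_1,q_2$. With suitable signs, $X=\partial_{q_2}$, and $q_1$ is single valued and homotopic to $\theta$. Interpolating linearly, with a cutoff function on the base, we modify $\theta$ away from $L$ so that $\theta=q_1$ near $Y$. It is still an $X$-invariant submersion on each smooth fibre. We take $T$ to lie in the region where $\theta$ is unchanged.

The form $p_1dq_1+p_2dq_2$ is a Morse--Bott contact form on $Y$. Its Reeb flow is linear on each fibre, in the direction normal to the curve. So the closed Reeb orbits that are contractible in $W$ are the multiples of the $X$-orbits in the two tori where $p_2|_Y$ is extremal. Call such an orbit \textbf{special} if it lies in $\{\theta=0\}$. Each of the two tori contains exactly one simple special orbit.

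Let $\widehat W$ be the completion of $W$. For $c\neq0$, the level $\{\theta=c\}\subset\widehat W$ is a circle bundle over a plane. Hence
\begin{equation}\label{eqlevel}
\text{an $X$-orbit has infinite order in $\pi_1(\{\theta=c\})$ for $c\ne0$.}
\end{equation}

We choose an $X$-invariant compatible $J$ on $\widehat W$ which is standard near $o$, cylindrical on the end, and satisfies $d\theta(JX)=0$. On the end, take a cylindrical $J$ which is invariant under the local torus translations and exchanges $\{dp=0\}$ with $\{dq=0\}$. To extend it, note that $d\theta(JX)=0$ and $\omega(X,JX)>0$ are convex conditions on the vector field $JX$. They can be satisfied because $d\theta$ and $dp_2$ are independent away from $o$. Then choose an invariant $J$ on the symplectic complement of $\langle X,JX\rangle$.

\begin{lemma}\label{lemmax}
Let $v$ be a $J$-holomorphic plane in $\widehat W$, or a once punctured disc with boundary on $T$ or $\overline D$. Suppose that it is asymptotic to an orbit which is contractible in $W$. Then $\theta\circ v$ is constant.
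\end{lemma}
\begin{proof}
The function $\theta\circ v$ lifts to $\R$ and has a limit at the puncture. Away from $o$, the forms $d\theta$ and $d\theta\circ J$ cut out the involutive distribution $\langle X,JX\rangle$, so $d(d\theta\circ J)$ lies in the ideal which they generate. Near $o$ it vanishes. Hence the Laplacian of $\theta\circ v$ is a linear expression in its first derivatives with locally bounded coefficients, and the strong maximum principle and Hopf's lemma apply.

At an extremum on the boundary, either the tangent vector to the boundary is a multiple of $X$, or we are at $o$, where $d\theta=0$. In both cases the normal derivative of $\theta\circ v$ vanishes. So a non-constant $\theta\circ v$ would take both its maximum and its minimum at the puncture, which is absurd.
\end{proof}

\begin{lemma}\label{lemloc}
For every $\epsilon>0$ there is a $J$ on $M$, regular for both $T$ and $D$, with the following property. Let $u$ be a $J$-holomorphic disc of Maslov index $2$ and area at most $a$, whose boundary lies on $T$ or $D$ and is contractible in $W$. Then $\theta$ varies by less than $\epsilon$ along $\partial u$. If $\partial u$ is a contractible loop in $T$, then moreover $|\theta|<\epsilon$ along it.
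\end{lemma}

\begin{proof}
Extend $J$ generically over $M\setminus W$ and stretch the neck along $Y$. Make the resulting structures regular by perturbations which are supported away from the neck and tend to zero. If the lemma fails for all of them, a sequence of counterexamples converges to a holomorphic building. Its top level lies in the completion of $M\setminus W$, and its lower levels lie in $\R\times Y$ and $\widehat W$. The circles corresponding to the punctures of the top level cut the domain disc into \emph{upper} and \emph{lower} pieces. Every non-constant component of a lower level which has no boundary has a positive puncture.

\textbf{Step 1:} A lower piece which is a disc in the interior of the domain is attached along a special orbit.

Going up from any positive puncture we eventually reach the top level, and the components form a tree. So each component of this piece has exactly one positive puncture. All orbits in the piece are contractible in $W$. Its components in $\widehat W$ are planes, and their orbits are special by Lemma \ref{lemmax} and \eqref{eqlevel}.

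We continue upwards by induction. Consider a component in $\R\times Y$ whose negative ends are special. The $X$-orbit is central and of infinite order in $\pi_1(Y)$, since $Y$ is a principal circle bundle over a torus. So the signed multiplicity of the positive end is the sum of those of the negative ends. Its action is therefore at most the sum of their actions. This forces the component to cover a trivial cylinder, so its positive end is special.

\textbf{Step 2:} Let $v$ be a non-constant component of the top level. Let $\mu(v)$ be twice its Chern number relative to $\Omega$, and let $\hat v$ be its domain with the special punctures filled in. Then $\mu(v)\geq\chi(\hat v)$.

If the ends are free to move in their Morse--Bott families, the index of $v$ is $\mu(v)-\chi(v)$. This is the formula of \cite[Section 3]{DGI} for the unit cotangent bundle of a flat torus. It applies here because our curve has positive curvature, so that the linearized Reeb flow is a shear of the same sign. Requiring an end to be special lowers the index by one. For simple $v$, the claim follows by genericity. If $v$ is an $l$-fold cover of a simple $v'$, then $\hat v$ is a branched cover of $\hat v'$, and
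\[
\mu(v)=l\mu(v')\geq l\chi(\hat v')\geq\chi(\hat v).
\]

\textbf{Step 3:} The lower piece that contains the boundary of the domain has exactly one other boundary circle.

Each such circle bounds a disc $B$ in the domain. The lower pieces in $B$ are either discs or have $\chi\le0$, and smoothing nodes only decreases Euler characteristics. By Steps 1 and 2,
\[
1=\chi(B)\le\sum_{v\subset B}\chi(\hat v)\le\sum_{v\subset B}\mu(v).
\]
The right side is even, so it is at least $2$. The sum of all the $\mu(v)$ is the Maslov index of our discs, which is $2$. This proves the claim.

\textbf{Step 4:} Let $u_0$ be the connected nodal curve in $\widehat W$ which contains the boundary. By Step 3, it has exactly one puncture. Its unpunctured components are constant, since $\omega$ vanishes on $H_2(W,T)=\Z\Delta$ and on $H_2(W,D)=\Z[L]$. By Lemma \ref{lemmax}, $\theta$ is equal to a constant $c$ on $u_0$.

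If $c\neq0$, then by \eqref{eqlevel} the punctured component is not a plane, and its boundary is a non-zero multiple of an $X$-orbit. The boundaries of our discs converge uniformly to that of $u_0$. So both conclusions of the lemma hold far enough along the sequence, a contradiction.
\end{proof}

\subsection{The cobordism}

\begin{proof}[Proof of Proposition \ref{propres}]
Take $J$ from Lemma \ref{lemloc}, with $\epsilon$ small. Fix $\beta_0\in\Gamma$ with $\partial\beta_0=0$, $\mu(\beta_0)=2$ and $\omega(\beta_0)=a$. The classes with the same image in $H_2(M,W)$ are the classes $\beta_j=\beta_0+j\Delta$. Let $\cM_T=\bigcup_j\cM(\beta_j)$. Let $\cM_D$ be the space of unparametrized discs with boundary on $D$ which have this image in $H_2(M,W)$. These discs also have area $a$ and Maslov index $2$, so $\cM_D$ is an oriented one-manifold.

Let $m(u)$ be the maximum of a lift of $\theta$ along $\partial u$. This defines continuous maps
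\[
m:\cM_T\to\R/2\pi\Z,\qquad m:\cM_D\to(-\infty,3\pi/2).
\]
The second map is proper, because there are no spheres and all non-constant discs have $\mu\geq2$. It takes no negative values, so it has degree zero. By Lemma \ref{lemloc}, the preimages of a neighborhood of $\pi$ under the two maps are the same. They carry the same orientation, by our choice of spin structure on $T$. Therefore
\[
\sum_j\deg\bigl(m|_{\cM(\beta_j)}\bigr)=0.
\]

The term $j=0$ vanishes by the last part of Lemma \ref{lemloc}. For $j\neq0$, apply \eqref{eqtori} to a section of $\cM_1(\beta_j)\to\cM(\beta_j)$. Since $\theta\circ\ev$ is $\epsilon$-close to $m$, we get $n_{\beta_j}=\pm j\deg(m|_{\cM(\beta_j)})$. Thus $\sum_{j\neq0}n_{\beta_j}/j=0$. Multiply by $\psi(\beta_0)=\psi(\beta_j)$ and sum over $\beta_0$.
\end{proof}

Since $P\ne0$, Propositions \ref{propmono} and \ref{propres} cannot both hold. This proves Theorem \ref{thm1} for positive $L$.

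\section{The negative double point}\label{s5}

\begin{proof}[Proof of Theorem \ref{thm2}(1)]
Write $L=\R^2\cup i\R^2$ near $o$. Since $L$ is negative, we can assume that the orientation of $S^2$ is the standard one on both planes. So the action of $SO(2)\subset U(2)$ rotates the two polar caps of $S^2$ in opposite directions around the axis through $o_\pm$. Extend its generator to a vector field $v$ on $S^2$ which rotates each circle of latitude. The function $\langle p,v\rangle$ on $T^*S^2$ descends to a neighborhood of $L$. After cutting it off, its time $2\pi$ flow extends $\tau^{\pm2}$.

It remains to show that $\tau$ does not extend. Suppose that $\Phi$ is an extension as in Lemma \ref{lemid}. Choose a generic $J$ and put $J'=\Phi_*J$. We do Floer theory with the two objects $(L,J)$ and $(L,J')$. All perturbation data have zero Hamiltonian term near the boundary of the domain, and use the almost complex structure of the corresponding object there. On strip-like ends we use a small Hamiltonian with four chords. Two of them come from the extrema of a function on $S^2$, and two lie near $o$. Since $[L]^2=-4$, all four have even degree.

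\textbf{Step 1:} The only relevant bubbles are teardrops, that is, discs with one corner.

The planes $\R^2$ and $i\R^2$ have the same squared determinant. So the tangent planes of $L$ trivialize the square of the canonical bundle over $L$, and define a class $\mu\in H^2(M,L)$. With respect to this trivialization, both types of corner have index one. The position of a corner adds one parameter, so corners do not affect dimension formulas. In particular, unparametrized discs with any number of corners have expected dimension $\mu-1$. The oriented determinants of the two planes are opposite, so $\mu$ is congruent modulo $2$ to the number of corners. By (A), every non-constant disc has $\mu\geq1$, and those with $\mu=1$ are simple, hence regular and rigid.

Consider a moduli space of dimension at most one, of Floer curves without corners. Bubbles of total index $\mu$ lower the dimension of the main component by $\mu$. A strip that breaks off has, together with its bubbles, positive even index. Interior sphere bubbles have codimension two, as usual in dimension four. So, apart from degenerations of the domain, the only possible end is a rigid curve with one corner, with a teardrop of index $\mu=1$ attached there. The one exception is that strips of index two with equal asymptotics may converge to a constant strip with bubbles. We will not use these strips.

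Let $E$ be the sum of the complexified orientation lines of the two ordered pairs $(o_\pm,o_\mp)$. Counting teardrops with $\mu=1$, weighted by area, defines an element $t(J)\in E\otimes\Lambda_0$.

\textbf{Step 2:} We describe the reduction of the Floer algebra and of the action of $\Phi$.

Weight each curve by $Q^{\omega(\beta)}$, where $\beta\in H_2(M,U)=H_2(M,L)$ is its class and $U$ is a Weinstein neighborhood of $L$. For small perturbation data, only the curves inside $U$ survive reduction. They lift to the infinite cyclic cover of $U$, where $L$ becomes a chain of embedded exact spheres $L_j$, each meeting the next in one point. So the reduction of the Floer algebra is
\[
B=\bigoplus_jHF(L_0,L_j)=H^*(S^2;\C)\oplus E;
\]
compare \cite{Abo} and \cite[Section 3.1]{V}. The product $E\otimes E\to H^2(S^2;\C)$ is the Poincar\'e duality pairing. It is non-degenerate, and it is symmetric because $E$ is even. Hence
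\begin{equation}\label{eqsquare}
\text{some element of $E$ has a square which is not a multiple of $1$.}
\end{equation}

To let $\Phi$ act, we have to lift $\tau$ to the spin structure of $S^2$. The twist is isotopic to the identity through maps which fix one polar cap and turn the other through a full rotation. So the lift which is the identity at $o_-$ is the non-trivial deck transformation at $o_+$. Applying the deck transformation on one of the two branches reverses the orientation line of an intersection point; see \cite[Sections 11 and 12]{Se1} or \cite[Chapter 8]{FOOO}. As $\Phi$ is the identity near $o$, it acts by $-1$ on $E$. It acts by $+1$ on $H^*(S^2;\C)$. In particular,
\begin{equation}\label{eqt}
t(J')=-t(J).
\end{equation}

\textbf{Step 3:} $t(J)=0$.

Let $J_1\in\{J,J'\}$. For the pair $(L,J),(L,J_1)$, consider the one-dimensional spaces of strips from the chord $e$ representing $1\in B$ to the two chords near $o$. By Step 1, counting their ends gives
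\[
\ell_0(t(J))=\ell_1(t(J_1)),
\]
where $\ell_i$ counts rigid strips from $e$ with one corner on the $i$-th side. Up to sign, the reductions of $\ell_0$ and $\ell_1$ are the two multiplications of $E$ by $1\in B$. They are therefore isomorphisms which do not depend on $J_1$.

Suppose that $t(J)$ has a leading coefficient $t_0\neq0$. Taking $J_1=J$ gives $\bar\ell_0t_0=\bar\ell_1t_0$. Taking $J_1=J'$ and using \eqref{eqt} gives $\bar\ell_0t_0=-\bar\ell_1t_0$. This is a contradiction.

\textbf{Step 4:} There is an associative unital $\Lambda_0$-algebra $\cA$, free of rank four and with reduction $B$, and an automorphism $\phi$ of $\cA$ which reduces to the action of $\Phi$ on $B$ and becomes inner over $\Lambda$.

By Step 3, the ends at which a teardrop bubbles off cancel. So the usual construction of the cohomological Fukaya category \cite[Section 8]{Se1} applies to our two objects, with zero differentials. Let $\cA$ be the endomorphism algebra of $(L,J)$. Pushing forward by $\Phi$ identifies it with the endomorphism algebra of $(L,J')$.

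Let $\Phi_s$ be a Hamiltonian isotopy from the identity to $\Phi$. Each $\Phi_s(L,J)$ has the same teardrop count as $(L,J)$, namely zero. So the cancellation persists for the moving boundary condition $\Phi_s(L,J)$. As in \cite[Sections 8 and 10c]{Se1}, discs with one output and this boundary condition define an isomorphism $c:(L,J)\to(L,J')$ over $\Lambda$, with $\Phi_*(b)\,c=c\,b$ for all $b\in\cA$. The chord $e:(L,J)\to(L,J')$ reduces to $1$, so it is invertible over $\Lambda_0$. Put $\phi(b)=e^{-1}\Phi_*(b)\,e$. This is conjugation by $g=e^{-1}c$.

\textbf{Step 5:} No such pair $(\cA,\phi)$ exists.

By Hensel's lemma, $\cA=\cA_+\oplus\cA_-$, where the eigenvalues of $\phi$ on $\cA_\pm$ reduce to $\pm1$. This is a $\Z/2$-grading of $\cA$. Both summands have rank two, and $\cA_-$ reduces to $E$.

Now extend scalars to $\Lambda$. Since $\phi(g)=g$, we have $g\in\cA_+$. As $\phi$ is not unipotent, $g$ is not the sum of a scalar and a nilpotent element. So $\cA_+=\Lambda \varepsilon_1\oplus\Lambda \varepsilon_2$ for orthogonal idempotents $\varepsilon_1,\varepsilon_2$. Conjugation by $g$ fixes $\varepsilon_i\cA \varepsilon_i$, so every $b\in\cA_-$ has the form $b_{12}+b_{21}$ with $b_{ij}\in \varepsilon_i\cA \varepsilon_j$.

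Write $b_{12}b_{21}=\lambda_1\varepsilon_1$ and $b_{21}b_{12}=\lambda_2\varepsilon_2$. Associativity gives $\lambda_1b_{12}=\lambda_2b_{12}$, and both $\lambda_i$ vanish if $b_{12}=0$. So $\lambda_1=\lambda_2$, and $b^2$ is a scalar for every $b\in\cA_-$. Reducing this statement contradicts \eqref{eqsquare}.
\end{proof}

\begin{remark}
The sign in Step 2 does not appear in \cite{V}, where the action on Floer cohomology is described by pulling back differential forms and the lift to the spin structure is not recorded. The two actions differ by the local system on $L$ with holonomy $-1$, which need not extend to $M$.

For a positive double point the elements of $E$ are odd and square to zero, so \eqref{eqsquare} fails. The exterior algebra can deform to a Clifford algebra, in which the sign change is inner. This is why the argument of this section does not conflict with Theorem \ref{thm3}.
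\end{remark}

\end{document}
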